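\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{res}{Result}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Olg}{\mathscr O}
\newcommand{\Alg}{\mathscr A}
\newcommand{\Hil}{\mathscr H}
\newcommand{\Kil}{\mathscr K}
\newcommand{\T}{{\rm T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Finite-dimensional quantum isomorphisms of Hadamard matrices}
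\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any two Hadamard matrices of equal size are known to be quantum isomorphic. We study when the isomorphism exists on a finite-dimensional Hilbert space. We construct one whenever both matrices have finite depth. In general there is none, which answers a question of Gromada. The smallest counterexample has size 16, and there is one in every larger size divisible by 8 if the Hadamard conjecture holds. In the sizes $3\cdot2^r$, the single quantum isomorphism class splits into exponentially many finite-dimensional ones. The same statements hold for Hadamard graphs.
\end{abstract}

\maketitle

\section*{Introduction}

The starting point of this article is a theorem of Gromada \cite[Theorems 6.3, 6.8]{Gro22}: two real Hadamard matrices of the same size are always quantum isomorphic, and so are their Hadamard graphs. The statement about graphs was found independently by Chan and Martin \cite{CM24}. Brannan, Gromada, Hern\'andez Palomares and Priebe \cite{BGHP26} have since extended the theorem to complex Hadamard matrices. They also showed that stricter algebraic notions of equivalence separate some non-real matrices.

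These proofs show that a universal $*$-algebra is non-zero, but they do not provide a finite-dimensional representation. Such a representation is called a \emph{quantum tensor isomorphism}. It is what two players need in order to win the isomorphism game of \cite{AMR19} with a finite amount of entanglement. Whether it exists is \cite[Question~7.3]{Gro22}, which as far as we know has remained open. In each size up to 12 there is at most one Hadamard matrix up to equivalence \cite{Hor07}, so the first size to consider is 16. The answer is negative already there.

\begin{res}[Theorem~\ref{T.counter}]\label{R.counter}
Let $N\ge16$ be divisible by $8$ and let $o$ be its odd part. Suppose that there is a Hadamard matrix of size $4o$ or one of size $N/16$. Then there are two Hadamard matrices of size $N$ such that neither the matrices nor their Hadamard graphs are quantum tensor isomorphic.
\end{res}

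Graphs that are quantum isomorphic only in infinite dimensions were obtained in \cite{AMR19} from Slofstra's embedding theorem for solution groups. For $N=16$, Result~\ref{R.counter} gives an explicit such pair of distance-regular graphs on 64 vertices, with an elementary proof.

On the positive side, the theorem of Gromada does hold in finite dimensions for Hadamard matrices of \emph{finite depth}. These are the matrices whose quantum permutation group in the sense of \cite{BN07} is finite. They include the Walsh matrices and the real twisted tensor products studied by Burstein \cite{Bur15}.

\begin{res}[Theorem~\ref{T.depth}]\label{R.depth}
If $H$ has finite depth, then a Hadamard matrix of the same size is quantum tensor isomorphic to $H$ if and only if it has finite depth.
\end{res}

In infinite depth the situation can be the opposite one: on a large family of matrices, quantum tensor isomorphism is the same as classical equivalence.

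\begin{res}[Theorem~\ref{T.rigid}, Corollary~\ref{C.count}]\label{R.count}
There is $c>1$ such that, for all large $N$ of the form $3\cdot2^r$, there are at least $c^N$ Hadamard matrices of size $N$ no two of which are quantum tensor isomorphic. The same holds for Hadamard graphs.
\end{res}

The method also shows that the Hopf algebra of the quantum automorphism group of a Hadamard matrix need not be residually finite-dimensional (Corollary~\ref{C.RFD}). We do not settle the question for sizes $N\equiv4\pmod8$, $N\ge20$.

Our main tool is the magic unitary attached to a Hadamard matrix, which comes from subfactor theory \cite{Jon99,BN07}. Montgomery \cite{Mon21} proved that Paley type~II matrices have infinite depth. Bisch and Nicoara \cite{BN26} recently determined the standard invariant for all real Hadamard matrices of size $4$ modulo $8$. We use their theorem for Result~\ref{R.count}, for Corollary~\ref{C.RFD} and for part of Result~\ref{R.counter}. It is not needed for Result~\ref{R.depth}, nor for the counterexample of size 16 and its tensor products.

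The guiding analogy is with finite common covers. Result~\ref{R.depth} corresponds to Leighton's theorem for graphs \cite{Lei82}; see \cite{Kaw21} for a related description of commuting squares of finite depth. Results~\ref{R.counter} and~\ref{R.count} correspond to the failure of that theorem, and of residual finiteness, for the square complexes of Wise \cite{Wis07} and Burger and Mozes \cite{BM00}.

Section~\ref{sec.prelim} collects the preliminaries on magic unitaries. In Section~\ref{sec.iso}, we derive an invariant of quantum tensor isomorphism. Section~\ref{sec.depth} treats matrices of finite depth, Section~\ref{sec.counter} contains the counterexamples, and Section~\ref{sec.rigid} proves the rigidity theorem. Open problems are listed in Section~\ref{sec.conclusion}. A reader who only wants the example of size 16 can go from Section~\ref{sec.iso} straight to Section~\ref{secc.16}.

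\section{Magic unitaries}
\label{sec.prelim}

All Hadamard matrices are real and all Hilbert spaces are finite-dimensional. We write $\Tr$ for the trace, $\tr$ for the normalized trace, $e_x$ and $e_{xy}$ for the standard basis vectors and matrix units, and $J$ for the all-one matrix. For $m=2^r$, the Walsh matrix $W_m$ has entries $(-1)^{s\cdot t}$, $s,t\in\F_2^r$.

\subsection{The category of magic unitaries}

A \emph{magic unitary} of size $N$ on a Hilbert space $\Hil$ is an $N\times N$ matrix $u=(u_{ij})$ of orthogonal projections on $\Hil$ whose rows and columns sum to the identity. This is the same as a $*$-representation of the Hopf $*$-algebra $\Olg(S_N^+)$. We put $\dim u=\dim\Hil$. Morphisms, subobjects $u'\subseteq u$, direct sums and irreducibility are meant in the sense of representations. The objects of dimension one are the permutation matrices.

Magic unitaries of a fixed size form a rigid C*-tensor category \cite{NT13}, with product, unit and conjugate
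$$(u\star v)_{ij}=\sum_ku_{ik}\otimes v_{kj},\qquad\eps_{ij}=\delta_{ij},\qquad\bar u_{ij}=\overline{u_{ji}}.$$
The duality morphisms are the usual ones of Hilbert spaces. In particular, a partial trace of an endomorphism over the first or the last factor is again an endomorphism. We write $u^k$ for the $k$-th $\star$-power. If $y,z$ are irreducible and $z\subseteq u\star y$ or $z\subseteq y\star u$, then Frobenius reciprocity gives
\begin{equation}\label{eq.dim}
|\log\dim z-\log\dim y|\le\log\dim u.
\end{equation}
Let $\Alg(u)$ be the algebra generated by the entries of $u$. Its dimension is $\sum_z(\dim z)^2$, where $z$ runs through the isomorphism classes of irreducible subobjects of $u$.

\subsection{The magic unitary of a Hadamard matrix}
\label{secc.X}

Given a Hadamard matrix $H$ of size $N$, put
$$\xi_{ij}=N^{-1/2}(H_{ix}H_{jx})_x\in\C^N,\qquad (X_H)_{ij}=\xi_{ij}\xi_{ij}^*.$$
With either index fixed, the vectors $\xi_{ij}$ form an orthonormal basis, so $X_H$ is a magic unitary on $\C^N$ \cite{BN07}. It is self-conjugate, and the constant vectors form a copy of $\eps$. Hence $X_H^k\subseteq X_H^{k+1}$.

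Every invariant subspace either contains $\xi_{ij}$ or is orthogonal to it. So the irreducible subobjects of $X_H$ are the spans of the connected components of the \emph{profile graph}, in which two of the vectors $\xi_{ij}$ are joined if they are not orthogonal (compare \cite[Section~2.11]{Jon99}).

\begin{defn}
The \emph{growth sequence} of $H$ is the non-decreasing sequence $\alpha_k(H)=\dim\Alg(X_H^k)$, $k\ge1$. We say that $H$ has \emph{finite depth} if it is bounded.
\end{defn}

Equivalently, the powers of $X_H$ contain only finitely many irreducibles up to isomorphism. The name is that of the corresponding property of the subfactor of~$H$. The object $X_{W_m}$ is the direct sum of the translations of $\F_2^r$, so $\alpha_k(W_m)=m$. The entries of $X_{A\otimes B}^k$ are $(X_A^k)_{ij}\otimes(X_B^k)_{i'j'}$. Summing over $j$ or $j'$, we see that they generate $\Alg(X_A^k)\otimes\Alg(X_B^k)$, so
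\begin{equation}\label{eq.mult}
\alpha_k(A\otimes B)=\alpha_k(A)\,\alpha_k(B).
\end{equation}

\begin{thm}[{Bisch--Nicoara \cite[Theorem~1.1, Proposition~2.2]{BN26}}]\label{T.BN}
Let $C$ be a Hadamard matrix of size $n>4$ with $n\equiv4\pmod8$. Then $\dim\Mor(\eps,X_C^k)$ is the Catalan number $\frac1{k+1}\binom{2k}k$ for every $k$.
\end{thm}

To match the formulations, note that $\Mor(\eps,X_C^k)$ is the fixed space of the operator $\frac1n\sum_i(X_C^k)_{ii}$. This operator is the matrix $T_k$ of \cite{BN26} for $C^\T$. The next statement follows by a standard argument from \cite{Ban99}.

\begin{cor}\label{C.fusion}
For such $C$, there are self-conjugate irreducibles $y_0=\eps,y_1,y_2,\dots$ with
$$X_C\cong y_0\oplus y_1,\qquad y_j\star y_l\cong y_{|j-l|}\oplus y_{|j-l|+1}\oplus\dots\oplus y_{j+l}.$$
Their dimensions $d_j$ depend only on $n$ and satisfy $d_{j+1}\ge2d_j$.
\end{cor}
\begin{proof}
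In the Grothendieck ring, define $y_1=X_C-\eps$ and $y_{j+1}=y_1y_j-y_j-y_{j-1}$. The irreducible characters $\chi_j$ of $SO_3$ obey the same recursion, and the moments of $\chi_0+\chi_1$ are the Catalan numbers. So the $y_j$ multiply like the $\chi_j$ and are orthonormal with respect to $\dim\Mor$. From $d_0=1$, $d_1=n-1$ and $d_{j+1}=(n-2)d_j-d_{j-1}$ we get $d_{j+1}\ge2d_j>0$. An element of norm one and positive dimension is an irreducible object.
\end{proof}

\subsection{Block matrices}

Let $A_t$, $t\in\F_2^r$, be Hadamard matrices of a common size, with associated vectors $\xi^t_{ij}$, and let $m=2^r$. Following Di\c t\u a \cite{Dit04}, we form the Hadamard matrix $H=W_m[A_t]$ with entries
$$H_{(s,i),(t,x)}=(-1)^{s\cdot t}(A_t)_{ix}.$$
Its vector $\xi_{(s,i),(s',j)}$ equals $m^{-1/2}\sum_t(-1)^{(s+s')\cdot t}e_t\otimes\xi^t_{ij}$. Thus the entries of $X_H$, and those of its powers, depend on $s,s'$ only through $s+s'$. A Fourier transform in this variable gives, for $c\in\F_2^r$,
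\begin{equation}\label{eq.Fourier}
\sum_s(-1)^{c\cdot s}(X_H^k)_{(0,i_0),(s,i_k)}=\sum_{i_1,\dots,i_{k-1}}\ \bigotimes_{l=1}^k\Big(\sum_te_{t+c,t}\otimes\xi^{t+c}_{i_{l-1}i_l}\big(\xi^t_{i_{l-1}i_l}\big)^*\Big).
\end{equation}
The case $c=0$ shows that
\begin{equation}\label{eq.Y}
\Alg(Y^k)\subseteq\Alg(X_H^k),\qquad\text{where }Y=\bigoplus_tX_{A_t}.
\end{equation}

\begin{ex}
Suppose that each $A_t$ arises from a fixed Walsh matrix by negating some rows. Let $\phi_\eta$ be the normalized rows of that Walsh matrix. For fixed $t_l$ and $\eta_l$, the $m$ vectors $\bigotimes_l(e_{t_l+c}\otimes\phi_{\eta_l})$, $c\in\F_2^r$, span a subobject of $X_H^k$. The operators \eqref{eq.Fourier} act on it by matrices with entries $0,\pm1$. There are only finitely many such objects, so $H$ has finite depth. These are the real twisted tensor products of \cite{Bur15}. In size 16 they include a matrix inequivalent to $W_{16}$ \cite[Section~5.3]{Bur15}.
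\end{ex}

\section{Quantum tensor isomorphisms}
\label{sec.iso}

\subsection{Hadamard matrices}

A square matrix $p$ of self-adjoint operators is \emph{cubic} if it is unitary and $p_{ij}p_{ik}=0=p_{ji}p_{ki}$ for $j\ne k$. Then $p_{ij}^3=p_{ij}$, and $(p_{ij}^2)$ is a magic unitary.

\begin{defn}
A \emph{quantum tensor isomorphism} from $H$ to $H'$ is a pair of cubic matrices $p,q$ on a non-zero finite-dimensional Hilbert space $\Hil$ with $pH=H'q$. We write $H\sim H'$ if there is one.
\end{defn}

This is the notion of \cite[Question~7.3]{Gro22}. Transposes and $\star$-products of cubic matrices are cubic, so $\sim$ is an equivalence relation. The equation $pH=H'q$ is equivalent to $qH^\T=H'^\T p$, so $H\sim H'$ implies $H^\T\sim H'^\T$.

A magic unitary $w$ of size $N$ on $\Hil$ will also be regarded as the unitary operator
$$\Hil\otimes\C^N\to\C^N\otimes\Hil,\qquad\eta\otimes e_y\mapsto\sum_xe_x\otimes w_{xy}\eta.$$

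\begin{lem}\label{L.key}
Let $(p,q)$ be a quantum tensor isomorphism from $H$ to $H'$ and put $v=(p_{ij}^2)$, $w=(q_{xy}^2)$.
\begin{enumerate}
\item The operator $w$ is an isomorphism $v\star X_H\to X_{H'}\star v$.
\item If $E,E'$ are scalar matrices with $wE=E'w$, then $vR=R'v$, where $R_{ij}=\langle\xi_{ij},E\xi_{ij}\rangle$ and $R'_{ij}=\langle\xi'_{ij},E'\xi'_{ij}\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $a=pH=H'q$ and $b=H'^\T p=qH^\T$. Since $p$ is cubic,
$$a_{ix}a_{iy}=\sum_kH_{kx}H_{ky}v_{ik},\qquad b_{xj}b_{yj}=\sum_kH'_{kx}H'_{ky}v_{kj}.$$
Fix $i,j$ and consider the columns of operators $V=(H_{jx}a_{ix})_x$ and $V'=(H'_{ix}b_{xj})_x$. The two identities give
\begin{align*}
VV^*&=N(v\star X_H)_{ij},&V^*EV&=N(vR)_{ij},\\
V'V'^*&=N(X_{H'}\star v)_{ij},&V'^*E'V'&=N(R'v)_{ij}.
\end{align*}
Since $q$ is cubic, $w_{xy}a_{iy}=q_{xy}^2\sum_zH'_{iz}q_{zy}=H'_{ix}q_{xy}$. Therefore $(wV)_x=H'_{ix}\sum_yq_{xy}H_{jy}=V'_x$. Both assertions follow from $wV=V'$.
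\end{proof}

\begin{prop}\label{P.growth}
If there is a quantum tensor isomorphism from $H$ to $H'$ on a space of dimension $d$, then $d^{-4}\le\alpha_k(H')/\alpha_k(H)\le d^4$ for all $k$.
\end{prop}
\begin{proof}
By Lemma~\ref{L.key}, we have $X_{H'}^k\subseteq X_{H'}^k\star v\star\bar v\cong v\star X_H^k\star\bar v$. The entries of the last object lie in $M_d(\C)\otimes\Alg(X_H^k)\otimes M_d(\C)$. This proves the upper bound, and the lower one follows by symmetry.
\end{proof}

We will also need the following version of a familiar property of magic unitaries. Denote by $p_{ij}^\pm$ the spectral projections of $p_{ij}$ for the eigenvalues $\pm1$.

\begin{lem}\label{L.level}
Let $p$ be cubic and let $M,M'$ be scalar matrices. Then $pM=M'p$ if and only if $p_{ik}^\alpha p_{jl}^\beta=0$ whenever $\alpha M_{kl}\ne\beta M'_{ij}$. Consequently, the relation $pM=M'p$ survives applying an odd function to all entries of $M$ and $M'$.
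\end{lem}
\begin{proof}
We have $p_{ik}^\alpha(pM-M'p)_{il}\,p_{jl}^\beta=(\alpha M_{kl}-\beta M'_{ij})p_{ik}^\alpha p_{jl}^\beta$, and the sum of these operators over $k,j,\alpha,\beta$ is $(pM-M'p)_{il}$.
\end{proof}

\subsection{Hadamard graphs}

The Hadamard graph of $H$ has $4N$ vertices $r_i^\pm,c_x^\pm$, where $r_i^\alpha$ is adjacent to $c_x^\beta$ if $H_{ix}=\alpha\beta$. Two graphs with adjacency matrices $A,A'$ are quantum tensor isomorphic if $uA=A'u$ for a magic unitary $u$ on a non-zero finite-dimensional space.

\begin{prop}\label{P.graphs}
Let $H,H'$ have size $N\ge2$. Their Hadamard graphs are quantum tensor isomorphic if and only if $H\sim H'$ or $H^\T\sim H'$.
\end{prop}
\begin{proof}
The matrices $H$ and $H^\T$ have isomorphic graphs. Given $(p,q)$, the projections $p^\pm_{ij}$ and $q^\pm_{xy}$ form the required magic unitary by \cite[Lemma~6.5 and the proof of Theorem~6.8]{Gro22}.

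Conversely, suppose that $uA=A'u$. Let $\theta$ be the vector equal to $1$ on row vertices and $-1$ on column vertices. Both graphs are connected, so $\theta$ spans their eigenspaces for $-N$. Hence there is an operator $z$ with $\sum_bu_{ab}\theta_b=\theta_az$ for all $a$. It is a self-adjoint unitary and $zu_{ab}=u_{ab}z=\theta_a\theta_bu_{ab}$. We restrict $u$ to an eigenspace of $z$, and replace $H$ by $H^\T$ if the eigenvalue is $-1$. Now $u$ vanishes between row and column vertices.

Let $\Sigma$ be the permutation matrix changing the sign of every vertex. Then
$$A^2=A'^2=\tfrac N2(I-\Sigma)+\tfrac N4(J+\theta\theta^\T),$$
so $u$ commutes with $\Sigma$. It follows that $p_{ij}=u_{r_i^+r_j^+}-u_{r_i^+r_j^-}$ and $q_{xy}=u_{c_x^+c_y^+}-u_{c_x^+c_y^-}$ are cubic. Restricting $uA=A'u$ to the $(-1)$-eigenspace of $\Sigma$ gives $pH=H'q$.
\end{proof}

\section{Hadamard matrices of finite depth}
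\label{sec.depth}

The isomorphism will be built from the regular representations of two finite quantum groups. We first extract what is needed from each of them.

\begin{lem}\label{L.regular}
Suppose that $H$ has size $N$ and finite depth. Then there are magic unitaries $r,w$ of size $N$ on a non-zero space $\Kil$ with the following property. If $\kappa_{xa}$ is the self-adjoint unitary $\sum_iH_{ix}r_{ia}$, then the projection
$$f_{ab}=\kappa_{xa}w_{xb}\kappa_{xa}$$
does not depend on $x$.
\end{lem}
\begin{proof}
Let $\Alg$ be the quotient of $\Olg(S_N^+)$ by the common kernel of the representations $X_H^k$, $k\ge0$. This family is closed under products and conjugation, so $\Alg$ is the Hopf $*$-algebra of a compact quantum group (the Hopf image \cite{BB10}). It is finite-dimensional by assumption, and $X_H$ defines a representation $\pi\colon\Alg\to M_N(\C)$.

Let $\Kil$ be $\Alg$ with the inner product given by the Haar state, and let $r$ be the left regular representation on $\Kil$. In Sweedler's notation, define an operator on $\C^N\otimes\Kil$ by
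$$w(\xi\otimes g)=\sum\pi(g_{(1)})\xi\otimes g_{(2)}.$$
It is unitary by the invariance of the Haar state. Since the comultiplication $\Delta$ is multiplicative,
\begin{equation}\label{eq.Fell}
w(1\otimes r_{ja})w^*=(X_H\star r)_{ja}.
\end{equation}

The entries of $w$ are $w_{xb}=(\pi_{xb}\otimes\id)\Delta$. The pointwise product $\C^N\otimes\C^N\to\C^N$ sends $\xi_{ik}\otimes\xi_{kj}$ to a multiple of $\xi_{ij}$, so it is a morphism $X_H^2\to X_H$. This implies $(\pi_{xb}\otimes\pi_{xb})\Delta=\pi_{xb}$ and hence $w_{xb}^2=w_{xb}$. An idempotent contraction is an orthogonal projection, and a unitary matrix of projections is magic. So $w$ is magic.

By \eqref{eq.Fell}, the operator $w(e_{bb}\otimes1)w^*=\sum_xe_{xx}\otimes w_{xb}$ commutes with $(X_H\star r)_{ja}$. The $(x,y)$ block of the latter is $\frac1NH_{jx}H_{jy}\kappa_{xa}\kappa_{ya}$. Thus $w_{xb}\kappa_{xa}\kappa_{ya}=\kappa_{xa}\kappa_{ya}w_{yb}$, which is the claim.
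\end{proof}

\begin{thm}\label{T.depth}
Let $H,H'$ be Hadamard matrices of size $N$ and suppose that $H$ has finite depth. Then $H\sim H'$ if and only if $H'$ has finite depth.
\end{thm}
\begin{proof}
The condition is necessary by Proposition~\ref{P.growth}. Suppose that it holds, and take the data of Lemma~\ref{L.regular} for $H$ and, with primes, for $H'$. They satisfy
\begin{equation}\label{eq.rules}
\sum_bf_{ab}=1,\qquad\sum_a\kappa_{xa}\kappa_{ya}=N\delta_{xy},\qquad r_{ia}f_{ab}r_{ia}=\tfrac1Nr_{ia}.
\end{equation}
The first two identities are immediate. For the third, $r_{ia}\kappa_{xa}=H_{ix}r_{ia}$ gives $r_{ia}f_{ab}r_{ia}=r_{ia}w_{xb}r_{ia}$, and we average over $x$. In particular, $\tr f_{ab}=1/N$.

Put $\mathscr L=\Kil'\otimes\Kil$. The projections $F_a=\sum_bf'_{ab}\otimes f_{ab}$ have normalized trace $1/N$, so $\mathscr M=\bigoplus_aF_a\mathscr L$ has the same dimension as $\mathscr L$. Define operators $\mathscr L\to\mathscr M$ by
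$$P_{ij}=N^{1/2}\big(F_a(r'_{ia}\otimes r_{ja})\big)_a,\qquad Q_{xy}=N^{-1/2}\big(F_a(\kappa'_{xa}\otimes\kappa_{ya})\big)_a.$$
Both $(PH)_{iy}$ and $(H'Q)_{iy}$ equal $N^{1/2}(F_a(r'_{ia}\otimes\kappa_{ya}))_a$. Using \eqref{eq.rules} and $\kappa_{ya}f_{ab}=w_{yb}\kappa_{ya}$, we compute
\begin{align*}
P_{ij}^*P_{il}&=N\sum_{a,b}r'_{ia}f'_{ab}r'_{ia}\otimes r_{ja}f_{ab}r_{la}=\delta_{jl}\sum_ar'_{ia}\otimes r_{ja},\\
Q_{xy}^*Q_{xz}&=\frac1N\sum_{a,b}w'_{xb}\otimes w_{yb}\kappa_{ya}\kappa_{za}=\delta_{yz}\sum_bw'_{xb}\otimes w_{yb}.
\end{align*}
Exchanging the roles of the two tensor factors gives the same relations along columns. So the entries of $P$ are partial isometries whose initial projections form a magic unitary. Their final projections are mutually orthogonal in each row and each column. As $\dim\mathscr M=\dim\mathscr L$, these form a magic unitary too. The same holds for $Q$. Consequently,
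$$p_{ij}=\begin{pmatrix}0&P_{ij}^*\\P_{ij}&0\end{pmatrix},\qquad q_{xy}=\begin{pmatrix}0&Q_{xy}^*\\Q_{xy}&0\end{pmatrix}$$
are cubic matrices on $\mathscr L\oplus\mathscr M$ with $pH=H'q$.
\end{proof}

\section{Counterexamples}
\label{sec.counter}

\subsection{Case $N=16$}
\label{secc.16}

Let $\F_4=\{0,1,\omega,\omega^2\}$. Regard $W_8$ as the character table of the additive group $V=\F_2\times\F_4$, with rows indexed by $V$. For $t\in\{0,1\}$, consider the permutation
$$\pi_t(a,y)=(a,\omega^{at}y),\qquad a\in\{0,1\},\ y\in\F_4.$$
Let $A_t$ be the matrix whose $i$-th row is the $\pi_t(i)$-th row of $W_8$, and put
$$G=W_2[A_0,A_1]=\begin{pmatrix}A_0&A_1\\A_0&-A_1\end{pmatrix}.$$
The powers of $X_G$ are described by a finite automaton. We analyse it by power series, as is done for automata of lamplighter type in \cite{SS05}.

\begin{prop}\label{P.16}
The matrix $G$ does not have finite depth. Hence $G\not\sim W_{16}$.
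\end{prop}
\begin{proof}
Let $\phi_\eta$, $\eta\in V$, be the normalized rows of $W_8$, so that $\xi^t_{ij}=\phi_{\pi_t(i)+\pi_t(j)}$. The space of $X_G^k$ has the orthonormal basis $\bigotimes_{l=1}^k(e_{t_l}\otimes\phi_{\eta_l})$. Once $i_0\in V$ is fixed, a basis vector determines a unique path $i_1,\dots,i_k\in V$ with
$$\eta_l=\pi_{t_l}(i_{l-1})+\pi_{t_l}(i_l).$$
Consider the element $g_{i_0}=\sum_{s,j}(-1)^su_{(0,i_0),(s,j)}$ of $\Olg(S_{16}^+)$. By \eqref{eq.Fourier} with $c=1$, it acts in $X_G^k$ by permuting the basis: it keeps the path and replaces each $t_l$ by $1-t_l$.

Put $g=g_{(1,0)}g_{(0,0)}$. If $G$ had finite depth, a single power of $X_G$ would contain all irreducibles occurring in any power. In that power $g$ has some finite order $e$, so $g^e$ would act trivially in every $X_G^k$. We show that this is false.

Take $k=2n$. Consider the basis vectors with $\eta_l=(1,\zeta_l)$ for all $l$, with $t_l=\alpha$ for odd $l$, and with $t_l=\beta$ for even $l$. The path starting at $i_0=(a,0)$ has the form $i_l=(a_l,y_l)$, where $a_l\equiv a+l\pmod2$, $y_0=0$ and
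$$\zeta_l=\omega^{t_la_{l-1}}y_{l-1}+\omega^{t_la_l}y_l.$$
Encode $\zeta$ as the column $(\sum_j\zeta_{2j+1}T^j,\sum_j\zeta_{2j+2}T^j)^\T$ over $\F_4[T]/(T^n)$, and likewise $y$. The relation becomes $\zeta=M^a_{\alpha\beta}\,y$ with
$$M^0_{\alpha\beta}=\begin{pmatrix}\omega^\alpha&T\\\omega^\beta&1\end{pmatrix},\qquad M^1_{\alpha\beta}=\begin{pmatrix}1&\omega^\alpha T\\1&\omega^\beta\end{pmatrix}.$$
So $g$ preserves the set of these basis vectors with $(\alpha,\beta)=(0,1)$. It acts on $\zeta$ by the reduction modulo $T^n$ of
$$M=M^1_{01}(M^1_{10})^{-1}M^0_{10}(M^0_{01})^{-1}\in GL_2(\F_4[[T]]).$$
Now
$$\det M=\Big(\frac{\omega+T}{1+\omega T}\Big)^2$$
is a non-constant rational function, because $\omega\ne\omega^{-1}$. Hence $M^e\ne1$, and therefore $M^e\not\equiv1\pmod{T^n}$ for large $n$. The last assertion follows from Proposition~\ref{P.growth}.
\end{proof}

\subsection{Case $N\equiv8\pmod{16}$}

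Let $C$ be a Hadamard matrix of size $n>4$ with $n\equiv4\pmod8$.

\begin{lem}\label{L.perm}
There is a matrix $C'$, obtained from $C$ by permuting rows, with $X_{C'}\not\cong X_C$.
\end{lem}
\begin{proof}
Otherwise, the traces of products of entries of $X=X_C$ are invariant under all permutations of the indices. For distinct $i,j,k$ we have $\sum_l\Tr(X_{ij}X_{kl})=1$, and the terms with $l\in\{i,j,k\}$ vanish. So $\langle\xi_{ij},\xi_{kl}\rangle^2=1/(n-3)$ whenever the four indices are distinct.

For distinct $i,j,k,l,a$, it follows that $\sum_b\Tr(X_{ij}X_{kl}X_{ab})=1/(n-3)$. The terms with $b\in\{i,j,k,l,a\}$ vanish. The other $n-5$ terms are equal and have absolute value $(n-3)^{-3/2}$. Thus $(n-5)^2=n-3$, so $n\in\{4,7\}$, a contradiction.
\end{proof}

\begin{prop}\label{P.double}
For $C'$ as in Lemma~\ref{L.perm}, the matrix $H=W_2[C,C']$ satisfies
$$\alpha_k(H)\ge\tfrac{k+1}3\,\alpha_k(W_2\otimes C),\qquad\alpha_k(H^\T)\ge\tfrac12\,\alpha_k(W_2\otimes C^\T).$$
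\end{prop}
\begin{proof}
Let $y_j$ and $y_j'$ be the irreducibles of Corollary~\ref{C.fusion} for $C$ and $C'$. Suppose that $y_j\cong y'_l$ with $j\ge1$. Then $y_1\subseteq y_j\star y_j\cong y'_l\star y'_l$. Comparing dimensions gives $y_1\cong y_1'$, contrary to the choice of $C'$. So $\eps$ is the only common member of the two families. By Frobenius reciprocity,
$$\dim\Mor(y_j\star y'_l,\,y_a\star y'_b)=\dim\Mor(y_a\star y_j,\,y'_b\star y'_l)=\delta_{ja}\delta_{lb}.$$
Hence the objects $y_j\star y'_{k-j}$, $0\le j\le k$, are pairwise non-isomorphic irreducible subobjects of $(X_C\oplus X_{C'})^k$. Each has dimension $d_jd_{k-j}\ge d_k$. By \eqref{eq.Y}, we get $\alpha_k(H)\ge(k+1)d_k^2$. On the other hand, $\alpha_k(W_2\otimes C)=2\sum_{j\le k}d_j^2\le3d_k^2$.

For $H^\T$, the vector $\xi_{(t,x),(t',x')}$ lies in $(e_0+e_1)\otimes\C^n$ if $t=t'$ and is orthogonal to this subspace otherwise. So the subspace is a subobject of $X_{H^\T}$. As a matrix, this subobject is block diagonal with blocks $X_{C^\T}$ and $X_{C'^\T}$. Therefore $\alpha_k(H^\T)\ge\alpha_k(C^\T)$, which is the second inequality.
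\end{proof}

\subsection{Sizes divisible by eight}

\begin{thm}\label{T.counter}
Let $N\ge16$ be divisible by $8$, with odd part $o$. Suppose that there is a Hadamard matrix of size $4o$ or one of size $N/16$. Then there are Hadamard matrices $H_1\not\sim H_2$ of size $N$ whose Hadamard graphs are not quantum tensor isomorphic.
\end{thm}
\begin{proof}
If there is a Hadamard matrix $A$ of size $N/16$, take $H_1=W_{16}\otimes A$ and $H_2=G\otimes A$. This covers the case $o=1$. Otherwise there is $C$ of size $4o>4$. With $A$ the Walsh matrix of size $N/(8o)$, take $H_1=W_2\otimes C\otimes A$ and $H_2=W_2[C,C']\otimes A$. In both cases, \eqref{eq.mult} and Propositions \ref{P.16} and~\ref{P.double} give
$$\frac{\alpha_k(H_2)\,\alpha_k(H_2^\T)}{\alpha_k(H_1)\,\alpha_k(H_1^\T)}\to\infty.$$
By Proposition~\ref{P.growth}, this excludes both $H_1\sim H_2$ and $H_1^\T\sim H_2$. Now apply Proposition~\ref{P.graphs}.
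\end{proof}

\section{Rigidity}
\label{sec.rigid}

To separate many matrices at once, we show that every quantum tensor isomorphism has to preserve certain additional matrices.

\subsection{The influence of a single factor}

For a magic unitary $u$, let $\Lambda_u\in\End(u)$ act on each irreducible subobject $z$ as the scalar $\log\dim z$. Put $\lambda(u)=\tr\Lambda_u$. Averages of this kind appear in the entropy theory of fusion algebras \cite{HI98}. We measure how $\lambda(u^k)$ depends on a single factor of the product.

\begin{prop}\label{P.influence}
Let $u,u',v$ be magic unitaries of a common size, with $u,u'$ acting on $\C^N$ and $v$ on $\Hil\ne0$. Let $w$ be a magic unitary of size $N$ on $\Hil$ that is an isomorphism $v\star u\to u'\star v$. Suppose that $\lambda(u^k)\ge hk$ for some $h>0$ and all $k$. Then there are non-zero self-adjoint $D,D'\in M_N(\C)$ with $wD=D'w$ and the following properties.
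\begin{enumerate}
\item On each irreducible $z\subseteq u$, the matrix $D$ acts as a scalar $\delta(z)$ depending only on the isomorphism class of $z$. If $\eps\subseteq u$, then $\delta(\eps)=0$.
\item If $\sigma$ is a permutation with $\sigma\star u\cong u\star\sigma$, and both $z$ and $\sigma\star z$ occur in $u$, then $\delta(\sigma\star z)=\delta(z)$.
\end{enumerate}
The same holds for $D'$ and $u'$.
\end{prop}
\begin{proof}
Put $d=\dim\Hil$ and fix $k$. For $0\le j\le k$, let $U_j=u'^j\star v\star u^{k-j}$. Applying $w$ to the factors $v\star u$ gives a unitary isomorphism $U_{j-1}\to U_j$. We use these to identify the Hilbert spaces of all the $U_j$. Operators carry the inner product $\tr(a^*b)$ with norm $\|\cdot\|_2$, and $\mathbb E_{\mathscr B}$ denotes the orthogonal projection onto a subalgebra $\mathscr B$.

Let $\mathscr S_j$ be the algebra of all operators on the $j$-th copy of $u$ in $U_0$. Similarly, let $\mathscr S'_j$ belong to the $j$-th copy of $u'$ in $U_k$, and $\mathscr V_j$ to the copy of $v$ in $U_j$. Only the $j$-th application of $w$ touches the $j$-th copies of $u$ and $u'$, so
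$$\mathscr B_j:=\mathscr V_{j-1}\otimes\mathscr S_j=\mathscr S'_j\otimes\mathscr V_j.$$
We claim that, for $a\in\mathscr S_1\otimes\dots\otimes\mathscr S_k$ and $a'\in\mathscr S'_1\otimes\dots\otimes\mathscr S'_k$,
\begin{equation}\label{eq.indep}
\mathbb E_{\mathscr B_j}(a)=\mathbb E_{\mathscr S_j}(a),\qquad\mathbb E_{\mathscr B_j}(a')=\mathbb E_{\mathscr S'_j}(a').
\end{equation}
Indeed, take $b\in\mathscr V_{j-1}$. Written in $U_0$, it acts on $\Hil\otimes(\C^N)^{\otimes(j-1)}$, and its $(x,y)$ block is
$$\sum_{z_1,\dots,z_{j-1}}w_{z_1x_1}\cdots w_{z_{j-1}x_{j-1}}\,b\,w_{z_{j-1}y_{j-1}}\cdots w_{z_1y_1}.$$
Since $\sum_{z_l}w_{z_ly_l}w_{z_lx_l}=\delta_{x_ly_l}$, cyclicity shows that this block has normalized trace $\delta_{xy}\tr b$. Hence $\tr(abs)=\tr(b)\tr(as)$ for all $s\in\mathscr S_j$, which is the first identity. The second follows in the same way, by writing $b\in\mathscr V_j$ in $U_k$ and using $\sum_{z_l}w_{y_lz_l}w_{x_lz_l}=\delta_{x_ly_l}$.

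Let $L=1\otimes\Lambda_{u^k}$ in $U_0$ and $L'=\Lambda_{u'^k}\otimes1$ in $U_k$. By \eqref{eq.dim}, both are within $\log d$ of $\Lambda_{U_0}$ in operator norm. So
\begin{equation}\label{eq.close}
\|L-L'\|\le2\log d.
\end{equation}
Write $a^\circ=a-\tr a$ and put
$$\Delta_j=\mathbb E_{\mathscr B_j}(L^\circ-L'^\circ)=\mathbb E_{\mathscr S_j}(L^\circ)-\mathbb E_{\mathscr S'_j}(L'^\circ).$$
By \eqref{eq.indep}, traceless elements of $\mathscr S_i$ and of $\mathscr S'_i$ are orthogonal to $\mathscr B_j$ for $i\ne j$. Thus the $\Delta_j$ are pairwise orthogonal. Also $\langle L^\circ-L'^\circ,\Delta_j\rangle=\|\Delta_j\|_2^2$. Bessel's inequality gives $\sum_j\|\Delta_j\|_2^2\le4\log^2d$, and hence
\begin{equation}\label{eq.Bessel}
\frac1k\sum_{j=1}^k\|\Delta_j\|_2\le\frac{2\log d}{\sqrt k}.
\end{equation}

Regard $D_{jk}=\mathbb E_{\mathscr S_j}(L)-\lambda(u^{k-1})$ as an element of $M_N(\C)$. Up to a scalar summand it is a partial trace of $\Lambda_{u^k}$. So it lies in $\End(u)$ and commutes with $\End(u)$. On an irreducible $z\subseteq u$ it acts as the scalar
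$$\lambda(u^{j-1}\star z\star u^{k-j})-\lambda(u^{k-1}).$$
Multiplication by a permutation does not change $\lambda$, so $D_{jk}$ has properties (1) and~(2). So does
$$D_K=\sum_{k=1}^K\frac1k\sum_{j=1}^kD_{jk},\qquad\text{which has}\quad\tr D_K=\lambda(u^K)\ge hK.$$
Define $D'_{jk}$ and $D'_K$ likewise. Identifying $\mathscr B_j$ with the operators on $\Hil\otimes\C^N$, we have $\Delta_j=\big(1\otimes D_{jk}-w^*(D'_{jk}\otimes1)w\big)^\circ$. We use \eqref{eq.Bessel} for the traceless part and \eqref{eq.close} for the trace, and obtain
$$\|1\otimes D_K-w^*(D'_K\otimes1)w\|_2\le(4\sqrt K+2)\log d.$$
Finally, divide $D_K$ and $D'_K$ by $\|D_K\|_2\ge hK$ and pass to a convergent subsequence. The limits $D,D'$ have norm one and all the required properties.
\end{proof}

The next lemma provides the linear growth. Let $C$ be a Hadamard matrix of size $n>4$ with $n\equiv4\pmod8$, and put $A=W_2\otimes C$. Let $\sigma$ be the permutation of the rows of $A$ that flips the first index. Let $y$ be the object $y_1$ of Corollary~\ref{C.fusion}, acting on the second index only. Then
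\begin{equation}\label{eq.XA}
X_A\cong\eps\oplus\sigma\oplus y\oplus(\sigma\star y),\qquad\sigma\star y=y\star\sigma.
\end{equation}

\begin{lem}\label{L.drift}
Every magic unitary $u$ of size $2n$ satisfies
$$\lambda(X_A\star u)\ge\lambda(u)+\frac{n-1}n\log\frac{n-1}9.$$
\end{lem}
\begin{proof}
We may assume that $u$ is irreducible. Put $a_k=\dim\End(y^k\star u)$. By Frobenius reciprocity and the Cauchy--Schwarz inequality,
$$a_k=\dim\Mor(y^{k-1}\star u,\,y^{k+1}\star u)\le\sqrt{a_{k-1}a_{k+1}}.$$
As $a_0=1$, this gives $a_1^k\le a_k$. By Corollary~\ref{C.fusion}, the object $y^{2k}$ has at most $9^k$ irreducible summands. Hence $a_k=\dim\Mor(y^{2k},u\star\bar u)\le9^k(\dim u)^2$. Letting $k\to\infty$, we find $a_1\le9$.

So $y\star u$ has at most nine irreducible summands. By the convexity of $x\log x$, we get $\lambda(y\star u)\ge\log\big((n-1)\dim u/9\big)$. The statement follows from \eqref{eq.XA}.
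\end{proof}

Recall that $\Olg(\Aut^+A)$ is the universal $*$-algebra generated by the entries of a cubic matrix $q$ such that $AqA^{-1}$ is cubic.

\begin{cor}\label{C.RFD}
For $A=W_2\otimes C$ as above, the finite-dimensional $*$-representations do not separate the elements of $\Olg(\Aut^+A)$.
\end{cor}
\begin{proof}
Let $E$ be the rank-two projection onto $\eps\oplus\sigma\subseteq X_A$ and let $w=(q_{xy}^2)$. Take a finite-dimensional representation. By Lemmas \ref{L.key} and~\ref{L.drift}, we can apply Proposition~\ref{P.influence} with $u=u'=X_A$. By \eqref{eq.XA}, both $D$ and $D'$ are non-zero multiples of $1-E$. Thus $wE=Ew$ in this representation.

Over $\Olg(\Aut^+A)$, the matrix $w$ is the restriction of $q\otimes q$ to the span of the vectors $e_x\otimes e_x$. The endomorphisms of $q\otimes q$ are spanned by the four maps listed in \cite[Lemma~5.1]{Gro22}. Their compressions to this subspace are multiples of $I$ and $J$. Since $E$ is not a combination of these, $wE\ne Ew$.
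\end{proof}

\subsection{A rigid family}

From now on $n=12$, so $A=W_2\otimes C$ has size 24. Let $B$ be the Paley matrix of size 24. Its rows are indexed by the projective line over $\F_{23}$, and every element of $PSL_2(23)$ is the row permutation of an automorphism of $B$ \cite{Kan69}. This group is doubly transitive and contains the fixed-point-free involution $x\mapsto-1/x$. We order the rows of $B$ so that this involution is $\sigma$. Then
\begin{equation}\label{eq.sigma}
\sigma\star X_B\cong X_B\star\sigma.
\end{equation}

\begin{lem}\label{L.Paley}
The object $X_B$ is the direct sum of $\eps$ and an irreducible of dimension $23$.
\end{lem}
\begin{proof}
Consider the profile graph on the vectors $\xi_{ij}$ with $i\ne j$. By double transitivity, its components span subspaces of equal dimension, which must be 1 or 23. If it were 1, each $\xi_{ij}$ would equal some $\pm\xi_{1l}$. The 24 vectors $\sqrt{24}\,\xi_{1l}$, taken up to sign, would then form an elementary abelian 2-group under the pointwise product. This is impossible.
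\end{proof}

Let $m=2^r$ with $r\ge2$. For $S\subseteq\F_2^r$, define a Hadamard matrix of size $24m$ by
$$H_S=W_m[A_t],\qquad A_t=\begin{cases}B&\text{if }t\in S,\\A&\text{if }t\notin S.\end{cases}$$
Put $\hat S(\gamma)=\sum_{t\in S}(-1)^{\gamma\cdot t}$ and let $\gamma_1,\dots,\gamma_r$ be the standard basis of $\F_2^r$.

\begin{defn}
The set $S$ is \emph{admissible} if $0<|S|\le m/30$ and
$$|\hat S(\gamma_1)|>\dots>|\hat S(\gamma_r)|>|\hat S(\gamma)|\qquad\text{for all }\gamma\notin\{0,\gamma_1,\dots,\gamma_r\}.$$
\end{defn}

\begin{thm}\label{T.rigid}
For admissible sets $S,S'\subseteq\F_2^r$, the following are equivalent:
\begin{enumerate}
\item $H_S\sim H_{S'}$,
\item $S'$ is a translate of $S$,
\item $H_S$ and $H_{S'}$ are equivalent Hadamard matrices.
\end{enumerate}
\end{thm}
\begin{proof}
Translating $S$ permutes the columns of $H_S$ and changes the signs of some rows. So $(2)\Rightarrow(3)\Rightarrow(1)$. Assume (1) and take $p,q,v,w$ as in Lemma~\ref{L.key}. Write $X=X_{H_S}$ and $Y=\bigoplus_tX_{A_t}$, and use primes for $S'$.

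We have $\frac{11}{12}\log\frac{11}9>\frac16$. Lemma~\ref{L.drift} for the blocks $A$ and \eqref{eq.dim} for the blocks $B$ give, for every $u$,
$$\lambda(Y\star u)-\lambda(u)\ge\frac{29}{30}\cdot\frac16-\frac{\log24}{30}>\frac1{20}.$$
By \eqref{eq.Y}, each irreducible subobject of $X^k$ splits into irreducible subobjects of $Y^k$. Hence $\lambda(X^k)\ge\lambda(Y^k)\ge k/20$, so both $X$ and $Y$ satisfy the growth hypothesis of Proposition~\ref{P.influence}.

\emph{Step 1: the partition into blocks is preserved.} Let $E=I_m\otimes\frac1{24}J_{24}$. The entries of $X$ are the projections onto the vectors
$$\xi_{\gamma ij}=m^{-1/2}\sum_t(-1)^{\gamma\cdot t}e_t\otimes\xi^t_{ij}.$$
Those with $i=j$ span the range of $E$. This subobject is the direct sum of the permutations $\tau_\gamma\colon(s,i)\mapsto(s+\gamma,i)$, and $\tau_\gamma\star X=X\star\tau_\gamma$.

We claim that the complement is irreducible. Take $i\ne j$ and $k\ne l$, and let $a$ and $b$ be the values of $\langle\xi_{ij},\xi_{kl}\rangle$ for $A$ and $B$. Then
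$$m\langle\xi_{\gamma ij},\xi_{\gamma'kl}\rangle=\begin{cases}(m-|S|)a+|S|b&\text{if }\gamma=\gamma',\\\hat S(\gamma+\gamma')(b-a)&\text{if }\gamma\ne\gamma'.\end{cases}$$
Here $24a$ is an integer, $|b|\le1$ and $m-|S|>24|S|>0$. So the first expression is non-zero whenever $b\ne0$. By Lemma~\ref{L.Paley}, the vectors with a fixed $\gamma$ and $i\ne j$ lie in one component of the profile graph. By \eqref{eq.XA}, the profile graph of $A$ on the pairs $i\ne j$ is disconnected, so $a\ne b$ for some choice of indices. Since $\hat S$ does not vanish on $\gamma_1,\dots,\gamma_r$, the second expression connects all values of $\gamma$. This proves the claim.

The same holds for $X'$. Apply Proposition~\ref{P.influence} to $w\colon v\star X\to X'\star v$. Both $D$ and $D'$ are non-zero multiples of $1-E$, so $wE=Ew$. By Lemma~\ref{L.key}(2), $v$ commutes with $J_m\otimes I_{24}$.

\emph{Step 2: the types of the blocks are preserved.} By Step~1, the operator $\tilde v_{ij}=\sum_{s'}v_{(s,i),(s',j)}$ does not depend on $s$, and $\tilde v$ is a magic unitary of size 24. Summing over $s'$ the relations
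$$w\,(v\star X)_{(s,i),(s',j)}=(X'\star v)_{(s,i),(s',j)}\,w$$
shows that $w$ is an isomorphism $\tilde v\star Y\to Y'\star\tilde v$. Apply Proposition~\ref{P.influence} again, and let $F,F'$ be the support projections of the resulting $D,D'$. They are non-zero and $wF=F'w$.

We have $F=\bigoplus_tF_t$, where the rank of $F_t$ depends only on whether $t\in S$. For $t\in S$ it is 0 or 23 by Lemma~\ref{L.Paley}. By \eqref{eq.XA} and \eqref{eq.sigma}, $\sigma\star Y\cong Y\star\sigma$. So $F$ vanishes on $\eps$ and on $\sigma$, and the rank is at most 22 for $t\notin S$. The two ranks are not both zero, so they are different. The same applies to $F'$.

Let $f,f'$ be the vectors of diagonal entries of $F,F'$. By Lemma~\ref{L.level}, $w_{xy}=0$ unless $f'_x=f_y$. Hence $wf=f'$, and so $wEf=Ef'$. This in turn means that $w_{xy}=0$ unless $(Ef')_x=(Ef)_y$. The matrix $(\tr w_{xy})$ is doubly stochastic, so every value occurs equally often in $Ef$ and in $Ef'$.

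On the block $t$, the vector $Ef$ is constant with value $\frac1{24}\operatorname{rank}F_t$. Thus it takes exactly two values, and the rarer one marks the blocks in $S$. Likewise the rarer value of $Ef'$ marks $S'$. We conclude that $|S|=|S'|$ and $q1_S=1_{S'}q$, where $1_S$ is the diagonal projection onto the columns $(t,x)$ with $t\in S$.

\emph{Step 3: the set $S$ is determined.} From $pH_S=H_{S'}q$ and $qH_S^\T=H_{S'}^\T p$, we get $pM=M'p$ for
$$M=\tfrac1{24}H_S1_SH_S^\T-|S|I=\sum_{\gamma\ne0}\hat S(\gamma)\tau_\gamma$$
and the analogous matrix $M'$. For $c>0$, apply Lemma~\ref{L.level} with the odd function that sends $\pm c$ to $\pm1$ and everything else to zero. First, this shows that the entries of $M$ and $M'$ have the same set of non-zero absolute values. Taking for $c$ the $l$-th largest of them, $1\le l\le r$, admissibility then gives $p\tau_{\gamma_l}=\pm\tau_{\gamma_l}p$. So there is $t_0\in\F_2^r$ with $p\tau_\gamma p^*=(-1)^{\gamma\cdot t_0}\tau_\gamma$ for all $\gamma$. Now $M'=pMp^*$ and $|S|=|S'|$ say that $\widehat{S'}(\gamma)=(-1)^{\gamma\cdot t_0}\hat S(\gamma)$ for all $\gamma$. Hence $S'=S+t_0$.
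\end{proof}

\begin{cor}\label{C.count}
For all large $m=2^r$, the Hadamard matrices of size $24m$ fall into at least $\frac1{2m}(80/79)^m$ quantum tensor isomorphism classes. Their Hadamard graphs fall into at least half as many.
\end{cor}
\begin{proof}
Put $c_l=\frac{r+1-l}{r(r+1)}$ for $1\le l\le r$, so that $\sum_lc_l=\frac12$. Include each $t\in\F_2^r$ in $S$ independently with probability
$$\frac1{40}\Big(1+\sum_lc_l(-1)^{\gamma_l\cdot t}\Big)\in\Big[\frac1{80},\frac3{80}\Big].$$
The expectation of $\hat S(\gamma)$ is $m/40$ for $\gamma=0$, it is $c_lm/40$ for $\gamma=\gamma_l$, and it is zero otherwise. By Hoeffding's inequality, all $\hat S(\gamma)$ are within $m^{2/3}$ of their expectations with probability at least $1-2m\exp(-2m^{1/3})$. Distinct expectations differ by at least $m/(40r(r+1))$. So for large $r$, the set $S$ is admissible with probability at least $\frac12$.

Any single set has probability at most $(79/80)^m$, so there are at least $\frac12(80/79)^m$ admissible sets. Each has at most $m$ translates, and Theorem~\ref{T.rigid} gives the first assertion. By Proposition~\ref{P.graphs}, a class of graphs comes from at most two classes of matrices.
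\end{proof}

\section{Concluding remarks and open problems}
\label{sec.conclusion}

Granting the Hadamard conjecture, Theorem~\ref{T.counter} decides the finite-dimensional version of \cite[Theorem~6.3]{Gro22} in all sizes except $N\equiv4\pmod8$, $N\ge20$. Our invariants cannot reach these sizes. By Corollary~\ref{C.fusion}, all Hadamard matrices of such a size give the same fusion rules and dimensions.

\begin{quest}
Are there two Hadamard matrices of a common size $N\equiv4\pmod8$ that are not quantum tensor isomorphic? What happens for the three equivalence classes of size $20$?
\end{quest}

The proofs in Sections \ref{sec.counter} and~\ref{sec.rigid} use the defining relations exactly, and say nothing about approximate solutions.

\begin{quest}
Can the isomorphism game of two Hadamard graphs of the same size always be won with probability arbitrarily close to one by finite-dimensional strategies?
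\end{quest}

Finally, quantum isomorphism of Hadamard matrices is decided by comparing sizes, whereas Theorem~\ref{T.rigid} shows that the finite-dimensional relation retains much more information.

\begin{quest}
Is it algorithmically decidable whether $H\sim H'$? By Theorem~\ref{T.depth}, an algorithm would in particular recognize finite depth among Hadamard matrices of size $2^r$.
\end{quest}

\end{document}
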